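# Boundary conditions for the Jin–Xin approximation of nonlinear multidimensional conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Yong constructed boundary conditions under which the Jin–Xin model approximates a given linear, one-dimensional, noncharacteristic boundary value problem. We give a construction for nonlinear symmetrizable systems in any dimension, with nonlinear maximal dissipative boundary conditions on curved and possibly characteristic boundaries. We prove convergence to smooth solutions of arbitrary size, with sharp rates and an expansion to all orders. For linear systems we also remove the preparation of the data and require only $H^2$ regularity.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ have boundary $\Gamma$ and outward normal $\nu$. Consider $n$ conservation laws
$$\bar u_t+\operatorname{div}f(\bar u)=0\ \text{ in }\Omega,\qquad b(t,x,\bar u)=0\ \text{ on }\Gamma,\qquad \bar u(0)=u_0,\tag{1}$$
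and their Jin–Xin approximation [JX], with $v=(v_1,\dots,v_d)$:
$$u_t+\operatorname{div}v=0,\qquad v_t+a\nabla u=\frac{f(u)-v}{\epsilon},\qquad (u,v)(0)=(u_0,v^0).\tag{2}$$
System (2) needs $n$ boundary conditions, while (1) generally supplies fewer. The problem is to construct conditions for (2) so that $u^\epsilon\to\bar u$.

**Previous results.** Cao and Yong [CY] treat linear $f$ on a half-line with noncharacteristic boundary, following work on the linearized Suliciu model [ZY1]. They assume $u_0\in H^5$, prepared initial data, and boundary data corrected for compatibility. In $L^2$ they prove that $u^\epsilon$ is within $O(\epsilon^{3/2})$ of a two-term expansion and within $O(\epsilon^{1/2})$ of $\bar u$. Their estimate implies $O(\epsilon)$ when the leading boundary layer vanishes. They leave the nonlinear, multidimensional and characteristic cases open.

When the conditions for the relaxation system are *prescribed*, the linear theory is due to Yong [Y] and Xin–Xu [XX]. Its most general form is that of Zhou and Yong [ZY2], who allow characteristic boundaries for constant-coefficient systems in a half-space under Yong's structural stability condition.

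That condition fails in general for (2) when $d\ge2$. For $n=1$ and $f(u)=cu$ with $c\ne0$, every symmetrizer is a multiple of $\operatorname{diag}(a,I_d)$, and $v\cdot(cu-v)$ changes sign.

Nonlinear results exist for particular models and boundary conditions, for example for scalar laws [WX, NT]. I know of no previous solution of the construction problem for general nonlinear or multidimensional systems.

**What is new.** Theorem 1 treats the three cases left open in [CY] simultaneously. Theorem 2 treats linear systems, including every problem (1) considered in [CY], with unprepared data and low regularity. Shocks are not treated. For $d\ge2$, neither are Kreiss conditions that are dissipative for no symmetrizer.

**Borrowed ideas.** The multiplier $w+2\epsilon w_t$ is standard for relaxation without boundaries; see [BNP]. Three-scale expansions and their justification through accurate approximate solutions follow Guès's work on viscous limits [G]; see also [BR, ZY2]. The penalty term in (3) resembles the numerical boundary penalties of [CGA].

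## 2. Results

Except in Theorem 2, $\Omega$ is bounded and smooth, $d\ge1$, and $a>0$ is a scalar. Put $Q=[0,T]\times\overline\Omega$ and $\Sigma=[0,T]\times\Gamma$. The functions $f$ and $b$ are smooth for $u$ in an open set. The function $b$ has $l\ge0$ components, where $l$ may depend on the component of $\Gamma$. Write
$$A_j=f_j',\qquad f_\nu=f\cdot\nu,\qquad A_\nu=\sum_j\nu_jA_j,\qquad B=\partial_ub .$$
Let $\bar u\in C^\infty(Q)$ solve (1). We assume:

**(H1)** There is a smooth symmetric positive definite $S(x,u)$ with all $SA_j$ symmetric. We write $\langle\xi,\xi'\rangle=\xi\cdot S\xi'$ and $|\xi|_S^2=\langle\xi,\xi\rangle$.

**(H2)** On the set $\{b=0\}$, near the graph of $\bar u|_\Sigma$, the matrix $B$ has rank $l$, the matrix $A_\nu$ has locally constant rank and exactly $l$ negative eigenvalues, and $\langle A_\nu\xi,\xi\rangle\ge0$ for $\xi\in\ker B$.

**(H3)** Along $\bar u$, $\sum_j\langle a^{-1}A_j\xi,A_j\xi\rangle<|\xi|_S^2$ for $\xi\neq0$.

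Hypothesis (H2) is maximal dissipativity with constant multiplicity. We call a component of $\Gamma$ *strictly dissipative* if the form in (H2) is positive definite on $\ker B$ there. Hypothesis (H3) is the subcharacteristic condition.

### The boundary condition

Put $R(t,x,u)=S^{-1}B^{\mathsf T}$. We impose on (2) the $n$ conditions
$$v\cdot\nu=f_\nu(u)+\epsilon^{-1}R(t,x,u)\big(b(t,x,u)-\epsilon g\big)+\epsilon\zeta,\tag{3}$$
with one of two choices of $\zeta$:
$$\text{(A)}\quad \zeta=\beta u+h,\qquad\qquad \text{(D)}\quad \epsilon\zeta_t+\zeta=u_t+h.$$
Choice (A) is algebraic, with a constant $\beta>0$. Choice (D) is an ordinary differential equation at each boundary point, with $\zeta(0)$ determined by (3).

As in [CY], the corrections $g(t,x,\epsilon)$ and $h(t,x,\epsilon)$ serve only to ensure compatibility at $t=0$. For $\epsilon>0$, (2) determines all time derivatives of $(u,v)$ at $t=0$. We call $(v^0,g,h)$ *prepared* if:

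- $v^0,g,h$ and these derivatives are smooth in all variables, including $\epsilon\in[0,1]$;
- the relation $b=\epsilon g$, and the relation (A) or (D) with $\zeta=\epsilon^{-1}(v\cdot\nu-f_\nu(u))$, hold to infinite order at $t=0$.

Lemma 3 constructs such data without solving (1), with $v^0$ and $g$ independent of $\beta$.

Near $\Gamma$, let $\rho$ be the distance to $\Gamma$ and $y$ the nearest boundary point. Let $\chi(\rho)$ be a cutoff supported in this collar and equal to $1$ near $\Gamma$.

**Theorem 1.** *Assume (H1)–(H3) and take prepared data. In case (A), let $\beta\ge\beta_0$, where $\beta_0$ depends only on $f,S,b,\bar u$ and $\sup|g|$. There is $T_*\in(0,T]$ such that, for all small $\epsilon$, problem (2)–(3) has a unique $C^2$ solution on $[0,T_*]\times\overline\Omega$. Moreover:*

*(a) In case (D), $T_*=T$. In case (A), $T_*=T$ if each component of $\Gamma$ is strictly dissipative or has $R$ independent of $u$.*

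*(b) Uniformly up to the boundary,*
$$u^\epsilon=\bar u+\sqrt\epsilon\,\chi(\rho)V_1(t,y,\rho/\sqrt\epsilon)+O(\epsilon),\qquad v^\epsilon=f(u^\epsilon)+O(\epsilon).\tag{4}$$
*Here $V_1$ is smooth, rapidly decreasing in its last variable, and takes values in $\ker A_\nu(\bar u)$. Hence*
$$\|u^\epsilon-\bar u\|_{L^\infty}=O(\epsilon^{1/2}),\qquad \|u^\epsilon-\bar u\|_{L^\infty_tL^2_x}=O(\epsilon^{3/4}),$$
*and $\|u^\epsilon-\bar u\|_{L^\infty}=O(\epsilon)$ if the boundary is noncharacteristic.*

*(c) For all $s$ and $r$, the expansion $u_a$ of Section 4, truncated at a sufficiently high order, satisfies $\|u^\epsilon-u_a\|_{C^s}=O(\epsilon^r)$.*

Section 8 shows that the exponents in (b) are attained. It also shows that (A) works on all of $[0,T]$ for the Euler equations with a slip wall, and for every noncharacteristic Kreiss condition when $d=1$.

### Linear systems

Now let $f_j(u)=A_ju$, with constant $A_j$ and $S$ satisfying (H1). Let $\Omega$ be a half-space or a bounded Lipschitz domain. We allow $a$ to be a matrix such that $Sa$ is symmetric positive definite and (H3) holds. Let $b=B(x)u-\hat b(t,x)$ with $B$ bounded and measurable, and suppose that for some $\kappa\ge0$,
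$$\langle A_\nu\xi,\xi\rangle\ge\kappa|\xi|^2\qquad(\xi\in\ker B(x)).$$
No rank condition is imposed. We take $v^0=f(u_0)$ and the $\epsilon$-independent conditions
$$Bu=\hat b,\qquad v\cdot\nu-A_\nu u\in\operatorname{ran}(S^{-1}B^{\mathsf T}).\tag{5}$$

Write $(\cdot,\cdot)=\int_\Omega\langle\cdot,\cdot\rangle$ and $\mathcal V=\{\phi\in H^1(\Omega):B\phi|_\Gamma=0\}$. An *energy solution* has $u,\nabla u,u_t,v,v_t\in L^\infty_tL^2_x$. The first equation of (2) and the second condition of (5) are understood as
$$(u_t,\phi)-(v,\nabla\phi)+\int_\Gamma\langle A_\nu u,\phi\rangle=0\qquad(\phi\in\mathcal V).\tag{6}$$

**Theorem 2.** *If $\bar u\in H^2(Q)$ solves (1), then for $0<\epsilon\le1$ problem (2), (5) has a unique energy solution, and*
$$\|(u^\epsilon-\bar u,\ v^\epsilon-f(\bar u))\|_{L^\infty_tL^2_x}\le C\|\bar u\|_{H^2(Q)}\begin{cases}\epsilon&\text{if }\kappa>0,\\ \epsilon^{3/4}&\text{if }\kappa=0.\end{cases}$$

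In the setting of [CY], take $S$ diagonal in characteristic variables, with a large weight on the outgoing ones. Then $\kappa>0$, and (H3) is their condition $a_j>\lambda_j^2$. Thus the rate $\epsilon$ holds for $u_0,\hat b\in H^2$ compatible to first order, with no correction of the data.

## 3. Prepared data and the second-order form

A smooth function is called *flat* if it vanishes to infinite order at $t=0$.

**Lemma 3.** *Prepared data exist, with $v^0$ and $g$ independent of $\beta$.*

*Proof.* System (2) has a formal power series solution $(\hat u,\hat v)$ in $(t,\epsilon)$, with coefficients in $C^\infty(\overline\Omega)$ and $\hat u|_{t=0}=u_0$. Indeed, at order $\epsilon^k$, the equation $\hat v=f(\hat u)-\epsilon(\hat v_t+a\nabla\hat u)$ expresses the coefficient of $\hat v$ through that of $\hat u$ and earlier ones. The equation $\hat u_t=-\operatorname{div}\hat v$ then determines its Taylor coefficients in $t$ recursively. At order $\epsilon^0$ we obtain the Taylor series of $\bar u$.

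By Borel's lemma, choose $v^0$ whose Taylor series in $\epsilon$ is $\hat v|_{t=0}$. The time derivatives at $t=0$ determined by (2) satisfy
$$u^{(k+1)}=-\operatorname{div}v^{(k)},\qquad v^{(k+1)}=-a\nabla u^{(k)}+\epsilon^{-1}\big(f(u)^{(k)}-v^{(k)}\big).$$
By induction they are smooth up to $\epsilon=0$, with the Taylor series given by $(\hat u,\hat v)$: the induction hypothesis makes the last bracket vanish at $\epsilon=0$.

The initial time derivatives of $b(t,x,u)$ vanish at $\epsilon=0$, since $\bar u$ solves (1). Hence those of $\epsilon^{-1}b$ are smooth in $\epsilon$. So are those of $\zeta=-(v_t+a\nabla u)\cdot\nu$. Borel's lemma in $t$ now gives $g$ and $h$. ∎

Put $Z(u)=(1+\epsilon\partial_t)(\beta u+h)$ in case (A), and $Z(u)=u_t+h$ in case (D). Applying $1+\epsilon\partial_t$ to the first equation of (2) and to (3) gives
$$\begin{aligned}\mathcal N(u)&:=u_t+\operatorname{div}f(u)+\epsilon(u_{tt}-a\Delta u)=0,\\ \mathcal B(u)&:=\epsilon a\partial_\nu u+\epsilon\partial_tf_\nu(u)+(1+\epsilon\partial_t)\big[\epsilon^{-1}R(b-\epsilon g)\big]+\epsilon Z(u)=0,\end{aligned}\tag{7}$$
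with $u(0)=u_0$ and $u_t(0)=-\operatorname{div}v^0$.

Conversely, given such a $u$, define $v$, and $\zeta$ in case (D), by their ordinary differential equations. The defects in $u_t+\operatorname{div}v=0$ and in (3) vanish at $t=0$ and are annihilated by $1+\epsilon\partial_t$, so they vanish identically. It therefore suffices to solve (7).

Given prepared data, Borel's lemma provides a smooth $u^*(t,x,\epsilon)$ with initial time derivatives $u^{(k)}$. After adding the flat function $\bar u-u^*|_{\epsilon=0}$, we have $u^*|_{\epsilon=0}=\bar u$. By preparedness, the functions
$$\mathcal N(u^*),\qquad b(t,x,u^*)-\epsilon g,\qquad a\partial_\nu u^*+\partial_tf_\nu(u^*)+Z(u^*)\tag{8}$$
are flat.

## 4. Approximate solutions

### 4.1. Algebra on the boundary

In this section matrices are evaluated at $\bar u$. Put $A=A_\nu(\bar u)|_\Sigma$. Let $E_+,E_0,E_-$ be its positive, null and negative spectral subspaces. They are smooth, mutually $S$-orthogonal bundles over $\Sigma$, with projections $P_+,P_0,P_-$.

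**Lemma 4.**

1. *$BP_0=0$ and $P_0R=0$.*
2. *The map $(\omega,\lambda)\mapsto A\omega+R\lambda$ is an isomorphism from $E_+\times\mathbb R^l$ onto $E_+\oplus E_-$.*
3. *$P_0f_\nu''(e_1,e_2)=0$ for $e_1,e_2\in E_0$.*

*Proof.* The form $\langle A\xi,\xi\rangle$ is nonnegative on $\ker B+E_0$, so this space meets $E_-$ trivially. Counting dimensions gives $E_0\subset\ker B$ and $\mathbb R^n=\ker B\oplus E_-$. The range of $R$ is the $S$-orthogonal complement of $\ker B$, which proves 1.

A vector in $\operatorname{ran}R\cap E_+$ is orthogonal to both $\ker B$ and $E_-$, hence zero. Since $\operatorname{rank}R=\dim E_-$, this proves 2.

For 3, fix $(t,x)$. Since $e_1\in\ker B$, there is a curve $u(s)$ in $\{b=0\}$ with $u(0)=\bar u$ and $u'(0)=e_1$. By constancy of the rank, $e_2$ extends smoothly to $e_2(s)\in\ker A_\nu(u(s))$. Differentiate $A_\nu(u(s))e_2(s)=0$ at $s=0$ and apply $P_0$. ∎

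### 4.2. Three linear problems

Extend $\nu$ constantly along normals. Then $\partial_j=X_j-\nu_j\partial_\rho$, with $X_j$ tangent to the level sets of $\rho$. Put $A'=\partial_\rho[A_\nu(\bar u)]|_\Sigma$. For functions of $(t,y,\theta)\in\Sigma\times[0,\infty)$, define
$$\mathcal MV=V_t+\sum_jX_j(A_jV)-\partial_\theta(\theta A'V)-aV_{\theta\theta},$$
with all coefficients taken at $\rho=0$. Let $\mathcal S$ be the space of flat functions on $\Sigma\times[0,\infty)$ that decrease rapidly in the last variable, together with all their derivatives.

**Lemma 5.**

1. *For flat $F$ and $\phi$, the problem $U_t+\sum_j\partial_j(A_jU)=F$ in $Q$, $BU=\phi$ on $\Sigma$, has a flat solution.*
2. *For $F\in\mathcal S$, the equation $-aW_{zz}-AW_z=F$ has a solution in $\mathcal S$. One may add to it $e^{-zA/a}\omega$, for any flat section $\omega$ of $E_+$.*
3. *For $E_0$-valued $F\in\mathcal S$ and $E_0$-valued flat $\phi$, the problem $P_0\mathcal MV=F$, $V_\theta|_{\theta=0}=\phi$ has an $E_0$-valued solution in $\mathcal S$.*

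*Proof.* **1.** We use the following theorem [R, S]. Consider a linear symmetric hyperbolic system with smooth coefficients on a smooth bounded domain. Suppose the boundary matrix has constant rank on each boundary component, and the boundary space is smooth and maximal nonnegative. Then smooth data compatible to all orders give a smooth solution. (The solution belongs to every anisotropic space $H^m_*$, and $H^m_*\subset H^{\lfloor m/2\rfloor}$.)

To apply it, lift $\phi$ by a right inverse of $B$, make $\ker B$ independent of $t$ by a smooth linear change of unknown, and symmetrize. If $d=1$, one may add a dummy angular variable. Zero initial data and a flat source are compatible to all orders, and the equation shows that the solution is flat.

**2.** Solve $aW_z+AW=\int_z^\infty F$. Integrate the $E_+$ component from $z=0$, and the other components from $z=\infty$.

**3.** Subtracting $\theta e^{-\theta}\phi$, we may assume $\phi=0$. The operator $P_0A'$ is $S$-symmetric on $E_0$, because $\partial_\rho(SA_\nu)$ is symmetric and equals $SA'$ on $E_0$. Identify the bundles $E_0(t,\cdot)$ smoothly and isometrically with $E_0(0,\cdot)$. The equation becomes
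$$V_t+HV-\theta H_0V_\theta-aV_{\theta\theta}=F.$$
Here $H$ is a first-order operator on $\Gamma$ with symmetric principal coefficients, and $H_0$ is a symmetric endomorphism. Neither depends on $\theta$.

Let $\Delta_\Gamma$ be the Laplacian of a fixed metric connection. Add $-\delta\Delta_\Gamma V$ and solve on $0<\theta<1/\delta$, with zero initial data, the Neumann condition at $0$, and the Dirichlet condition at $1/\delta$. This uniformly parabolic problem has a smooth flat solution.

We claim that for all $m,q\ge0$ and all $Y=\partial_t^i(1-\Delta_\Gamma)^{j/2}$ with $i+j\le m$,
$$\|(1+\theta)^qYV\|_{L^\infty_tL^2}+\|(1+\theta)^qYV_\theta\|_{L^2_tL^2}\le C_{m,q},$$
uniformly in $\delta$. Induct on $m$. Apply $Y$, multiply by $(1+\theta)^{2q}YV$, integrate, and sum over $Y$.

By symmetry, $H$ and $\theta H_0\partial_\theta$ contribute $O(\|(1+\theta)^qYV\|^2)$. Up to an error of the same size, the diffusion terms contribute at least $\frac a2\|(1+\theta)^qYV_\theta\|^2$. No boundary terms occur. The commutator $[Y,H]$ has order at most $m$ in $(t,y)$. The commutator $[Y,H_0]$ vanishes for $m=0$ and otherwise has order at most $m-1$. So $\theta[Y,H_0]V_\theta$ is controlled by the claim for $(m-1,q+1)$. Gronwall's lemma proves the claim.

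Take a weak limit as $\delta\to0$. The equation then gives the same weighted bounds for all higher $\theta$-derivatives. ∎

### 4.3. The expansion

Put $\mu=\sqrt\epsilon$. We seek $u=U+V+W$ and an auxiliary boundary function $\Lambda$ as formal series
$$U=u^*+\sum_{k\ge2}\mu^kU_k(t,x),\qquad V=\sum_{k\ge1}\mu^kV_k(t,y,\rho/\mu),$$
$$W=\sum_{k\ge2}\mu^kW_k(t,y,\rho/\mu^2),\qquad \Lambda=\sum_{k\ge0}\mu^k\Lambda_k(t,y).$$
Set $U_1=W_1=0$. We split $\mathcal B(u)=0$ into the two equations
$$b-\mu^2g=\mu^4\Lambda,\qquad -a\partial_\rho u+\partial_tf_\nu(u)+(1+\mu^2\partial_t)\big(R(t,x,u)\Lambda\big)+Z(u)=0.\tag{9}$$
In the interior, write
$$\mathcal N(u)=\mathcal N(U)+\big[\mathcal N(U+V)-\mathcal N(U)\big]+\big[\mathcal N(U+V+W)-\mathcal N(U+V)\big].$$
In the first bracket substitute $\rho=\mu\theta$. In the second substitute $\rho=\mu^2z$ and $\theta=\mu z$. Expand each of the three terms in $\mu$, using
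$$\operatorname{div}f=-\partial_\rho f_\nu+\sum_jX_jf_j,\qquad \Delta=\partial_\rho^2+(\Delta\rho)\partial_\rho+\text{tangential derivatives}.$$

Below, braces denote an expression that depends only on the listed profiles, including their derivatives and traces. The coefficients of $\mu^k$, $\mu^k$ and $\mu^{k-2}$ in the three terms give, respectively,
$$\partial_tU_k+\sum_j\partial_j(A_jU_k)=\{U_{<k}\},\tag{$O_k$}$$
$$-A\partial_\theta V_{k+1}+\mathcal MV_k-c_k\partial_\theta f_\nu''(V_1,V_k)=\{U_{\le k},V_{<k}\},\tag{$M_k$}$$
$$-a\partial_z^2W_k-A\partial_zW_k=\{U_{\le k-2},V_{\le k-2},W_{<k}\}.\tag{$F_k$}$$
Here $c_1=\frac12$, $c_k=1$ for $k\ge2$, and $(M_0)$ reads $A\partial_\theta V_1=0$. The coefficients of $\mu^k$ and $\mu^{k-1}$ in the two equations (9) give, at $\rho=\theta=z=0$,
$$B(U_k+V_k+W_k)=\{U_{<k},V_{<k},W_{<k},\Lambda_{k-4}\},\tag{$B_k$}$$
$$-a\partial_\theta V_k-a\partial_zW_{k+1}+R\Lambda_{k-1}=\{U_{<k},V_{<k},W_{<k},\Lambda_{<k-1}\}.\tag{$C_k$}$$
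Equation $(B_1)$ reads $BV_1=0$.

If the listed profiles are flat, so are all right sides, by (8). Every term of $(M_k)$ contains a factor from $V$, and every term of $(F_k)$ contains a factor from $W$. These right sides therefore belong to $\mathcal S$ when the layer profiles do.

We solve by induction on $k\ge1$. Suppose that $U_{<k},V_{<k},W_{\le k},\Lambda_{<k-1}$ are known and that the $P_0$ part of $(M_{k-1})$ holds. This is trivially so for $k=1$.

1. The remaining part of $(M_{k-1})$ determines $(I-P_0)V_k\in\mathcal S$ by integration from $\theta=\infty$. In particular, $V_1$ is $E_0$-valued.
2. Since $BP_0=0$, the value $BV_k$ is now known. Lemma 5.1 solves $(O_k)$ and $(B_k)$ for $U_k$. For $k=1$ they hold with $U_1=0$.
3. Lemma 5.2 solves $(F_{k+1})$ for $W_{k+1}$, leaving a term $e^{-zA/a}\omega$ free. This fixes $P_0W_{k+1}$.
4. Since $P_0R=0$, the $P_0$ part of $(C_k)$ prescribes $\partial_\theta P_0V_k$ at $\theta=0$. By Lemma 4.3, $P_0f_\nu''(V_1,P_0V_k)=0$. The $P_0$ part of $(M_k)$ thus prescribes $P_0\mathcal M(P_0V_k)$. Lemma 5.3 gives $P_0V_k$.
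5. The remaining part of $(C_k)$ prescribes $A\omega+R\Lambda_{k-1}\in E_+\oplus E_-$. Lemma 4.2 gives $\omega$ and $\Lambda_{k-1}$.

This completes the induction.

For $M\ge4$, define
$$u_a=u^*+\sum_{k=1}^M\mu^k(U_k+\chi V_k+\chi W_k).$$
The residuals $\mathcal N(u_a)$ and $\mathcal B(u_a)$ are flat, because $u_a-u^*$ is flat.

By Taylor's formula and rapid decay, the three interior terms leave remainders $O(\mu^{M+1})$, $O(\mu^M)$ and $O(\mu^{M-1})$. Each derivative costs at most $\mu^{-2}$, and the cutoff contributes $O(\mu^\infty)$.

On the boundary, the equations $(B_k)$ give, in every $C^s(\Sigma)$,
$$\Lambda_a:=\epsilon^{-2}\big(b(t,x,u_a)-\epsilon g\big)=\sum_{k\le M-4}\mu^k\Lambda_k+O(\mu^{M-3}).\tag{10}$$
The equations $(C_k)$ then give $\mathcal B(u_a)=\epsilon\,O(\mu^{M-3})$. Hence
$$\|\mathcal N(u_a)\|_{C^s(Q)}+\|\mathcal B(u_a)\|_{C^s(\Sigma)}\le C\mu^{M-1-2s}.\tag{11}$$
The amplitude of each layer is of the order of its width, so
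$$|u_a-\bar u|+|\partial_t(u_a-\bar u)|\le C\mu,\qquad \|u_a\|_{C^1}\le C,\qquad\|u_a\|_{C^s}\le C\epsilon^{-s}.\tag{12}$$

## 5. Linear stability

Matrices are now evaluated at $u_a$, and a dot denotes their total time derivative. Define $Kw=(\partial_uR[w])\Lambda_a$. The linearization of (7) at $u_a$ is
$$\begin{aligned}\mathcal N'w&=w_t+\sum_j\partial_j(A_jw)+\epsilon(w_{tt}-a\Delta w),\\ \mathcal B'w&=\epsilon a\partial_\nu w+\epsilon\partial_t(A_\nu w)+(1+\epsilon\partial_t)(\epsilon^{-1}RBw+\epsilon Kw)+\epsilon Z'w.\end{aligned}$$

By (10), $K$ and $\dot K$ are bounded and $K=K_0+O(\mu)$, where $K_0w=(\partial_uR(t,x,\bar u)[w])\Lambda_0$. The matrix $K_0$ is independent of $M$ and $\epsilon$ and vanishes at $t=0$. It vanishes identically on components where $R$ is independent of $u$.

In case (D), set $T_*=T$. In case (A), let $T_*\le T$ be the largest time up to which $|K_0|\le1$ on all components that are not strictly dissipative. Then $T_*>0$, and it has the properties stated in Theorem 1(a).

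In Sections 5 and 6 we replace $T$ by $T_*$. Put
$$\|\phi\|_s=\|\phi\|_{H^s(Q)}+\sum_{k\le s}\|\partial_t^k\phi\|_{L^2(\Sigma)}.$$

**Proposition 6.** *Let $\epsilon$ be small, and let $\beta\ge\beta_0$ in case (A). For flat $F,\gamma$ on $Q$, the problem $\mathcal N'w=F$, $\mathcal B'w=\gamma|_\Sigma$ has a unique flat solution, and*
$$\|w\|_{s+1}\le C\epsilon^{-k_s}\big(\|F\|_{H^s(Q)}+\|\gamma\|_s\big).\tag{13}$$
*Neither $\beta_0$ nor $k_s$ depends on $M$.*

*Proof.* **Step 1: the energy identity.** Put $p=\epsilon w_t$ and
$$\mathcal E=\int_\Omega\Big(\tfrac12|w+p|_S^2+\tfrac12|p|_S^2+\epsilon^2\sum_j\langle a\partial_jw,\partial_jw\rangle\Big),$$
$$\mathcal D=\int_\Omega\Big(|w_t|_S^2+\sum_j\langle a\partial_jw,\partial_jw\rangle+2\sum_j\langle\partial_jw,A_jw_t\rangle\Big).$$
With $\|\cdot\|$ the $L^2(\Omega)$ norm, $\mathcal E$ is equivalent to $\|w\|^2+\epsilon^2\|\nabla_{t,x}w\|^2$. Completing the square and using (H3) gives $\mathcal D\ge c\|\nabla_{t,x}w\|^2$.

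Multiply the equation by $S(w+2p)$ and integrate by parts. The first derivatives of $S$ and $A_j$ are bounded by (12), so
$$\frac{d\mathcal E}{dt}+\epsilon\mathcal D+\int_\Gamma J=\int_\Omega\langle F,w+2p\rangle+\int_\Gamma\langle\gamma,w+2p\rangle+O(\mathcal E),\tag{14}$$
where
$$J=\tfrac12\langle A_\nu w,w\rangle+\langle\mathcal B'w-\epsilon a\partial_\nu w,\ w+2p\rangle.$$

**Step 2: the boundary form.** Put $\ell=Bw$ and $m=Bp$. Since $\langle R\lambda,\xi\rangle=\lambda\cdot B\xi$,
$$\begin{aligned}J={}&\tfrac12\langle A_\nu(w+p),w+p\rangle+\tfrac32\langle A_\nu p,p\rangle+\epsilon^{-1}(\ell+m)\cdot(\ell+2m)\\&+\dot Bw\cdot(\ell+2m)+\langle\dot R\ell,w+2p\rangle\\&+\epsilon\langle K(w+p)+(\dot A_\nu+\epsilon\dot K)w,\ w+2p\rangle+\langle\epsilon Z'w,w+2p\rangle.\end{aligned}$$
From $\ell_t=\dot Bw+\epsilon^{-1}m$ we get
$$\epsilon^{-1}(\ell+m)\cdot(\ell+2m)=\epsilon^{-1}(|\ell|^2+2|m|^2)+\tfrac32\partial_t|\ell|^2-3\ell\cdot\dot Bw.$$

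Let $C_0$ denote constants that depend only on $f,S,b,\bar u$ and $\sup|g|$. The constants $C$, and the required smallness of $\epsilon$, may depend on all the data and on $M$.

For small $\epsilon$, (10) and (12) give $|b(t,x,u_a)|\le\epsilon(1+\sup|g|)$ and $|\dot B|+|\dot R|\le C_0$. Thus $u_a$ is within $C_0\epsilon$ of a point of $\{b=0\}$. At that point, decompose $\xi$ along $\ker B$ and its orthogonal complement and apply (H2). Returning to $u_a$, we obtain
$$\langle A_\nu\xi,\xi\rangle\ge(\kappa-C_0\epsilon)|\xi|^2-C_0|B\xi||\xi|.$$
Here $\kappa>0$ on strictly dissipative components and $\kappa=0$ on the others.

By Young's inequality, all terms bounded by $C_0(|\ell|+|m|)(|w|+|p|)$ are absorbed by $\epsilon^{-1}(|\ell|^2+|m|^2)$, at the cost of $C_0\epsilon(|w|^2+|p|^2)$. Also $C\epsilon|w||p|\le\epsilon|p|^2+C'\epsilon|w|^2$. Therefore
$$J\ge\tfrac32\partial_t|\ell|^2+\big(\kappa-C_0\epsilon(1+|K|)\big)|p|^2-C\epsilon|w|^2+\langle\epsilon Z'w,w+2p\rangle.$$
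The last term is
$$\begin{aligned}&\text{(A)}\quad \epsilon\beta\langle w+p,w+2p\rangle\ge\epsilon\beta|p|_S^2-C\epsilon|w|^2,\\ &\text{(D)}\quad\langle p,w+2p\rangle\ge2|p|_S^2+\tfrac\epsilon2\partial_t|w|_S^2-C\epsilon|w|^2.\end{aligned}$$

Choose $\beta_0$ so that $\beta_0|p|_S^2\ge(3C_0+1)|p|^2$. In case (A) with $\kappa=0$, the definition of $T_*$ gives $|K|\le2$. In the other cases, $|p|^2$ has a positive coefficient of order one. So in every case
$$J\ge\partial_te+\epsilon|p|^2-C\epsilon|w|^2,\tag{15}$$
where $e$ is a nonnegative quadratic form in $w$.

The trace inequality $\|w\|_{L^2(\Gamma)}^2\le C\|w\|\|w\|_{H^1}$ gives $\epsilon\|w\|^2_{L^2(\Gamma)}\le C\mathcal E$. From (14), (15) and Gronwall's lemma,
$$\sup_t\mathcal E+\epsilon\|p\|^2_{L^2(\Sigma)}\le C\big(\|F\|^2_{L^2(Q)}+\epsilon^{-1}\|\gamma\|^2_{L^2(\Sigma)}\big).$$
In particular,
$$\|w\|_1\le C\epsilon^{-2}\big(\|F\|_{L^2(Q)}+\|\gamma\|_{L^2(\Sigma)}\big).\tag{16}$$

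**Step 3: higher derivatives.** Apply $\partial_t^k$ with $k\le s$. The interior commutator contains only $\partial_t^iw$ and $\nabla\partial_t^iw$ with $i<k$. The boundary commutator contains only $\partial_t^iw$ with $i\le k$. In $L^2$, both are bounded by a fixed power of $\epsilon^{-1}$ times $C\sum_{i<k}\|\partial_t^iw\|_1$. By induction, (16) bounds $\sum_{k\le s}\|\partial_t^kw\|_1$ by the right side of (13).

For $k+j+2\le s+1$, apply the elliptic estimate
$$\|\phi\|_{H^{j+2}(\Omega)}\le C\big(\|\Delta\phi\|_{H^j(\Omega)}+\|\partial_\nu\phi\|_{H^{j+1/2}(\Gamma)}+\|\phi\|\big)$$
to $\phi=\partial_t^kw$, and take the $L^2$ norm in time. Express $\Delta w$ and $\partial_\nu w$ through the equations and use the trace theorem. The right side then involves only the data and derivatives of $w$ of total order at most $s+1$ and spatial order at most $j+1$. Induction on $j$ proves (13). By (12), the powers of $\epsilon$ lost do not depend on $M$.

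**Step 4: existence.** Fix $\epsilon$ and write $\epsilon^{-1}\mathcal B'w=a\partial_\nu w+Gw_t+G_1w$. Inequality (15) is a pointwise algebraic inequality in $(w,p)$. Setting $w=0$ in it gives
$$\langle Gp,p\rangle\ge\tfrac\epsilon2|p|^2.\tag{17}$$
We thus have a wave system with positive boundary damping.

Apply Galerkin's method in $H^1(\Omega)$ to the weak formulation weighted by $S$, with zero initial data. The approximations are flat. Differentiate $k$ times in $t$ and test with $\partial_t^{k+1}w$. Integrate by parts in time the commutator terms that contain $\nabla\partial_t^{k+1}w$, and absorb the lower-order boundary terms using (17) and the trace inequality.

By induction on $k$ and Gronwall's lemma, $\partial_t^kw$ is bounded in $L^\infty_tH^1_x$, independently of the Galerkin dimension. The limit is a weak solution in $C^\infty([0,T];H^1)$ that vanishes to infinite order at $t=0$. Elliptic regularity, as in Step 3, makes it smooth. Uniqueness follows from (16). ∎

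## 6. Proof of Theorem 1

For $u=u_a+w$, problem (7) becomes
$$\mathcal N'w=-\mathcal N(u_a)-\operatorname{div}q_0(w),\qquad \mathcal B'w=-\mathcal B(u_a)-q_1(w)-\partial_tq_2(w).\tag{18}$$
Here $q_0$ and $q_1$ are the quadratic Taylor remainders at $u_a$ of $f$ and of $\epsilon^{-1}R(b-\epsilon g)$, and $q_2=\epsilon(q_0\cdot\nu+q_1)$. Extend $\mathcal B(u_a)$ and the functions $q_1(t,y,\cdot)$, $q_2(t,y,\cdot)$ into $\Omega$ constantly along normals, and multiply them by $\chi$.

Fix $s\ge d+3$. If $\|w\|_{s+1}$ and $\|\tilde w\|_{s+1}$ are below a small fixed constant, then
$$\|q_i(w)-q_i(\tilde w)\|_{s+1}\le C\epsilon^{-k'}\big(\|w\|_{s+1}+\|\tilde w\|_{s+1}\big)\|w-\tilde w\|_{s+1},$$
with $k'$ independent of $M$. Indeed, each term produced by the chain rule has at most one factor of order exceeding $(s+1)/2$. Estimate that factor in $L^2(Q)$ or $L^2(\Sigma)$, and the others in $C^0(Q)$ by Sobolev's theorem. Note also that $\|\operatorname{div}q\|_{H^s}+\|\partial_tq\|_s\le C\|q\|_{s+1}$, so no derivative is lost.

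For flat $w$, let $\Phi(w)$ be the solution given by Proposition 6 with the right sides of (18). For some $k$ independent of $M$,
$$\|\Phi(w)-\Phi(\tilde w)\|_{s+1}\le C\epsilon^{-k}\big(\|w\|_{s+1}+\|\tilde w\|_{s+1}\big)\|w-\tilde w\|_{s+1},$$
and by (11), $\|\Phi(0)\|_{s+1}\le C\epsilon^{(M-1)/2-s-k}$.

Given $r\ge k+3$, choose $M$ with $(M-1)/2-s-k\ge r+1$. For small $\epsilon$, the map $\Phi$ preserves the set of flat functions with $\|w\|_{s+1}\le\epsilon^r$, and is a $\frac12$-contraction there. Its iterates converge in $H^{s+1}(Q)\subset C^{s-d}(Q)$ to a solution of (18). By Section 3, this gives a $C^2$ solution of (2)–(3) with
$$\|u^\epsilon-u_a\|_{C^{s-d}}\le C\epsilon^r.$$

For uniqueness, fix $\epsilon$ and let $w$ be the difference between another $C^2$ solution and $u^\epsilon$. By (7),
$$w_{tt}-a\Delta w=O(|w|+|\nabla_{t,x}w|),\qquad a\partial_\nu w+G(u^\epsilon)w_t=O(|w|),$$
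with zero initial data. Since $G(u^\epsilon)-G(u_a)=O(\epsilon^{r-1})$, the damping remains positive by (17). Multiplying by $Sw_t$ and using the trace inequality and Gronwall's lemma gives $w=0$.

Thus the solution does not depend on $s$, $r$ or $M$, which proves (c). The first formula of (4) follows from the form of $u_a$. For the second, note that
$$(1+\epsilon\partial_t)(v^\epsilon-f(u^\epsilon))=-\epsilon\big(a\nabla u^\epsilon+\partial_tf(u^\epsilon)\big)=O(\epsilon)$$
by (12), and that $v^0-f(u_0)=O(\epsilon)$. Part (a) was established in Section 5. ∎

## 7. Proof of Theorem 2

Put $w=u-\bar u$, $\tilde v=v-f(\bar u)$, and $\sigma_j=-a\partial_j\bar u-A_j\bar u_t\in H^1(Q)$. The second equation of (2) becomes
$$(1+\epsilon\partial_t)\tilde v_j=A_jw-\epsilon a\partial_jw+\epsilon\sigma_j,\qquad\tilde v(0)=0.\tag{19}$$
Extend $w$, $\tilde v$ and $\sigma$ by zero to $t<0$. Since $(\bar u,f(\bar u))$ satisfies (6), so must $(w,\tilde v)$. Applying $1+\epsilon\partial_t$, we find that the problem is equivalent to $w(t)\in\mathcal V$ and
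$$\Big(\epsilon w_{tt}+w_t+\sum_jA_j\partial_jw,\phi\Big)+\epsilon(a\nabla w,\nabla\phi)+\epsilon\frac d{dt}\int_\Gamma\langle A_\nu w,\phi\rangle=\epsilon(\sigma,\nabla\phi)$$
for all $\phi\in\mathcal V$, in the sense of distributions on $(-\infty,T)$.

Take Galerkin approximations in $\mathcal V$ with zero initial data, and test with $w+2p$, where $p=\epsilon w_t$. The computation leading to (14) gives
$$\frac{d\mathcal E}{dt}+\epsilon\mathcal D+\int_\Gamma\Big(\tfrac12\langle A_\nu(w+p),w+p\rangle+\tfrac32\langle A_\nu p,p\rangle\Big)=\epsilon(\sigma,\nabla w)+2\epsilon^2(\sigma,\nabla w_t).$$
On $\Gamma$ we have $w,p\in\ker B$, so the boundary integrand is at least $\frac\kappa4|w|^2$.

Integration by parts in time gives
$$2\epsilon^2\Big|\int_0^t(\sigma,\nabla w_t)\Big|\le C\epsilon\|\sigma\|_{H^1(Q)}\sup_{[0,t]}\mathcal E^{1/2}.$$
Integration by parts in space gives
$$\epsilon(\sigma,\nabla w)\le C\mathcal E+C\epsilon^2\|\operatorname{div}\sigma\|^2+C\epsilon\|\sigma\|_{L^2(\Gamma)}\|w\|_{L^2(\Gamma)}.$$

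If $\kappa>0$, the last term is at most $\frac\kappa4\|w\|^2_{L^2(\Gamma)}+C\epsilon^2\|\sigma\|^2_{L^2(\Gamma)}$. If $\kappa=0$, it is at most
$$\epsilon^{1/2}\|w\|^2_{L^2(\Gamma)}+C\epsilon^{3/2}\|\sigma\|^2_{L^2(\Gamma)},$$
and the trace inequality gives $\epsilon^{1/2}\|w\|^2_{L^2(\Gamma)}\le\epsilon\mathcal D+C\mathcal E$.

Gronwall's lemma bounds $\sup\mathcal E$ by $C\epsilon^2\|\bar u\|_{H^2}^2$ in the first case, and by $C\epsilon^{3/2}\|\bar u\|_{H^2}^2$ in the second. A weak limit gives a solution with the same bound, and (19) gives the bound for $\tilde v$.

For uniqueness, mollify the difference of two solutions in time. The coefficients do not depend on $t$, so the energy identity applies with $\sigma=0$ and shows that the difference vanishes. ∎

## 8. Examples and sharpness

**Kreiss conditions in one dimension.** Let $\Omega$ be an interval and $S_0(u)$ a smooth symmetrizer of $f'$. Assume the Kreiss condition on $\{b=0\}$ near $\bar u$: the rank of $A_\nu$ is locally constant, $BP_0=0$, and $B:E_-\to\mathbb R^l$ is invertible. Then $|P_-\xi|\le C|P_+\xi|$ on $\ker B$.

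Choose a smooth $\psi(x)$ equal to $\nu$ at both endpoints, and put $S=S_0\exp(\alpha\psi f')$ with $\alpha>0$. This is again a symmetrizer, and
$$\langle A_\nu\xi,\xi\rangle\ge ce^{c\alpha}|P_+\xi|^2-C|P_-\xi|^2.$$
For large $\alpha$, (H2) holds, with strict dissipativity at noncharacteristic endpoints. Hypothesis (H3) says that $a$ exceeds the squares of the characteristic speeds. So Theorem 1 covers all these nonlinear boundary conditions.

**Euler equations with a slip wall.** Consider an ideal gas away from vacuum, with $u$ consisting of density, momentum and energy. Let $\eta$ be minus the entropy density and take $S=\eta''$. Put $b=(0,\nu,0)\cdot\nabla\eta$, which is the normal velocity divided by the temperature. Then $R=(0,\nu,0)^{\mathsf T}$ is independent of $u$.

On $\{b=0\}$, the flux $f_\nu$ equals the pressure times $R$. Hence $A_\nu\ker B\subset\operatorname{ran}R$, and $\langle A_\nu\xi,\xi\rangle=0$ on $\ker B$. The nonzero eigenvalues of $A_\nu$ there are plus and minus the sound speed, both simple. So (H2) holds, and (A) gives convergence on every interval $[0,T]$ on which the Euler solution is smooth.

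**No boundary condition improves the rate $\epsilon$.** Take $n=d=1$, $f=\lambda u$ with $\lambda^2<a$, and $0\neq u_0\in C_c^\infty(\Omega)$, with $v^0$ as in either theorem. By finite speed of propagation, $u^\epsilon$ agrees with a solution of the Cauchy problem near $\operatorname{supp}u_0$ for a fixed short time, whatever the boundary condition. There the Fourier transform gives
$$u^\epsilon-\bar u=\epsilon t(a-\lambda^2)u_0''(x-\lambda t)+o(\epsilon).$$

**The characteristic rates in Theorem 1 are attained.** By (4), the errors have exact orders $\epsilon^{1/2}$ in $L^\infty$ and $\epsilon^{3/4}$ in $L^\infty_tL^2_x$ whenever $V_1\not\equiv0$. For example, take $f=0$ and $l=0$, with $u_0=0$ and $\partial_\nu u_0\ne0$ on $\Gamma$. Choose $h=0$ for $t\ge T/2$. Then $(C_1)$ gives $\partial_\theta V_1|_{\theta=0}=\partial_\nu u_0\neq0$ for $t\ge T/2$.
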